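\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lag}{\mathscr L}
\newcommand{\Par}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\Sh}{\mathcal S}

\title{\textbf{Flows of graphs with capillary boundary datum\\ and a characterisation of ellipsoids}}
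\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Altschuler and Wu proved that the mean curvature flow of a graph over a uniformly convex planar domain converges to a translating solution, provided the derivative of the prescribed contact angle is smaller than the curvature of the boundary. Their hypothesis says that the angle is a strict contraction as a function of the normal, and in this form it makes sense in $\R^m$. We determine all the uniformly convex domains on which the theorem remains true: for $m\geq3$ they are exactly the ellipsoids. Neither the eccentricity nor the size of the angle is restricted, and the bound on the derivative of the angle is optimal. The same classification holds for every smooth elliptic anisotropy and every mobility. In the plane we obtain convergence on all uniformly convex domains, with no assumption of closeness to the isotropic flow.
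\end{abstract}

\section{Introduction}

\subsection*{The problem}

Throughout the paper $\Omega\subset\R^m$, $m\geq2$, is a bounded, smooth, \emph{uniformly convex} domain: if $n$ is its exterior unit normal, the shape operator $\Sh\doteq Dn$ of $\del\Omega$ is positive definite. A graph over $\Omega$ that moves by mean curvature and meets $\del\Omega\times\R$ at a given angle $\theta:\del\Omega\to(0,\pi)$ solves
\begin{equation}\label{eq:mcf}
 u_t=w\div\Big(\frac{Du}{w}\Big)\quad\text{in }\Omega,\qquad
 \frac{Du\cdot n}{w}=\cos\theta\quad\text{on }\del\Omega,\qquad w\doteq\sqrt{1+|Du|^2}.
\end{equation}
We call $w$ the \emph{tilt function}. A \emph{translator} is a solution of the form $\phi(x)+\lambda t$ with $\phi\in C^\infty(\overline\Omega)$. In 1994 Altschuler and Wu \cite{AW} proved that, if $m=2$ and
\begin{equation}\label{eq:AW}
 |D^\top\theta|<\kappa\qquad\text{on }\del\Omega,
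\end{equation}
where $\kappa$ is the curvature of $\del\Omega$, then $w$ is bounded independently of time and every solution converges to a translator.

In higher dimensions, Huisken \cite{Huisken} had treated $\theta\equiv\pi/2$. Guan \cite{Guan} proved long time existence for all angles, with a gradient bound that depends on time (see also Zhou \cite{Zhou}). Ma, Wang and Wei \cite{MWW} obtained convergence on uniformly convex domains for the linear Neumann condition. For \eqref{eq:mcf} itself, Gao, Ma, Wang and Weng \cite{GMWW} proved convergence when $\theta$ is close to $\pi/2$ in $C^2$, and Gao, Lou and Xu \cite{GLX} added a driving force. Casteras, Heinonen, Holopainen and de Lira \cite{CHHL} showed that the flow converges as soon as a translator exists; this covers constant angles on a ball, where there is a radial one. Cui and Yip studied anisotropic flows: they extended \cite{AW} to anisotropies sufficiently close to the Euclidean one \cite{CY1}, and adapted \cite{MWW,GMWW} in \cite{CY2}.\footnote{Convergence with no restriction on the derivative of the angle is announced in the preprint \cite{CS}. Theorem \ref{thm:C} below shows that in Euclidean space a restriction is needed.}

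These works leave open on which domains of $\R^m$ the theorem of Altschuler and Wu holds with its full range of angles. The planar proof recovers the whole Hessian of $u$ at a boundary maximum of $w$ from the equation and the boundary condition. For $m\geq3$ there are too many tangential second derivatives for this to work, as is pointed out in \cite{CY1}.

We answer the question for a class of flows which is invariant under linear changes of the variable $x$. This invariance is used in the proof even for \eqref{eq:mcf}. Consider
\begin{equation}\label{eq:flow}
 u_t=a^{ij}(Du)\,u_{ij}\quad\text{in }\Omega,\qquad D\Lag(Du)\cdot n=\psi\quad\text{on }\del\Omega,
\end{equation}
where $\psi\in C^\infty(\del\Omega)$, $a^{ij}(p)\doteq A^{ij}(p,-1)$ for $1\le i,j\le m$, and $\Lag(p)\doteq F(p,-1)$. We always assume that
\begin{itemize}
 \item $A$ is a smooth, positively $0$-homogeneous field of symmetric $(m+1)\times(m+1)$ matrices on $\R^{m+1}\setminus\{0\}$, with $A(P)P=0$ and $A(P)$ positive definite on $P^\perp$;
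 \item $F$ is a smooth, positive, positively $1$-homogeneous function on $\R^{m+1}\setminus\{0\}$, with $D^2F(P)$ positive definite on $P^\perp$.
\end{itemize}
The flow is \emph{variational} if $A=M\,D^2F$ for a smooth, positive, positively $1$-homogeneous mobility $M$. It is then the anisotropic mean curvature flow with its natural capillary condition, and $F=M=|\cdot|$ gives \eqref{eq:mcf} with $\psi=\cos\theta$. In general $A$ and $F$ need not be related: in \cite{CY1} the equation is anisotropic and $F=|\cdot|$. An \emph{initial datum} is a function in $C^\infty(\overline\Omega)$ that satisfies the boundary condition.

Since the Gauss map of $\del\Omega$ is a diffeomorphism, $\psi=\Psi(n)$ for a unique smooth, positively $1$-homogeneous function $\Psi$ on $\R^m\setminus\{0\}$. Let
\[
 F_0(p)\doteq F(p,0),\qquad \W\doteq\{\zeta\in\R^m \mid \zeta\cdot p<F_0(p)\ \text{ for all }p\neq0\},
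\]
so that $\W$ is the interior of the horizontal projection of the Wulff shape. We say that $\psi$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
 D\Psi(\xi)\in\W\qquad\text{for every }\xi\neq0.
\end{equation}

\begin{ex}\label{ex:iso}
For \eqref{eq:mcf}, write $\theta=\Theta(n)$ with $\Theta:\Sp^{m-1}\to(0,\pi)$. Then $\W$ is the unit ball and $|D\Psi|^2=\cos^2\Theta+\sin^2\Theta\,|D\Theta|^2$ on $\Sp^{m-1}$. Hence \eqref{eq:adm} reads
\[
 |D\Theta|=|\Sh^{-1}D^\top\theta|<1 .
\]
For $m=2$ this is exactly \eqref{eq:AW}. In any dimension it holds if $|D^\top\theta|$ is pointwise smaller than the least principal curvature, and in particular for every constant angle.
\end{ex}

\begin{ex}
The affine function $p\cdot x$ is a stationary solution of \eqref{eq:flow} with $\Psi(\xi)=D\Lag(p)\cdot\xi$, and $D\Lag(\R^m)=\W$ (see Section \ref{sec:prelim}). So $\psi$ is admissible precisely when, at each point of $\del\Omega$, it agrees to first order with the datum of some non-vertical hyperplane.
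\end{ex}

\subsection*{Main results}

We start from the convergence theorem, which does not need the flow to be variational.

\begin{introthm}\label{thm:A}
Assume that $\Omega$ is an ellipsoid, or that $m=2$, and let $\psi$ be admissible. For every initial datum, the solution of \eqref{eq:flow} exists for all $t\geq0$ and
\begin{equation}\label{eq:main}
 \sup_{\overline\Omega\times[0,\infty)}w\leq C(\Omega,A,F,\psi)\Big(\max_{\overline\Omega}w(\cdot,0)+\max_{\overline\Omega}|u_t(\cdot,0)|\Big).
\end{equation}
There is a translator $\phi+\lambda t$, unique up to an additive constant, and $u(\cdot,t)-\lambda t-\phi$ converges exponentially fast to a constant in $C^k(\overline\Omega)$ for every $k$.
\end{introthm}

In particular, \eqref{eq:mcf} converges to a translator on every ellipsoid and for every constant angle in $(0,\pi)$. For $m=2$, Theorem \ref{thm:A} removes the smallness assumption on the anisotropy from the contact angle result of \cite{CY1}.

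Our second theorem shows that, for $m\geq3$, no other domain has this property, however close to a ball it may be.

\begin{introthm}\label{thm:B}
Let $m\geq3$, let the flow be variational, and assume that $\Omega$ is not an ellipsoid. Then there is an admissible $\psi$, with $\int_{\del\Omega}\psi=0$, for which \eqref{eq:flow} has no translator. Moreover, every global solution satisfies $\osc_\Omega u(\cdot,t)\geq ct-C$ for some $c,C>0$.
\end{introthm}

The class of admissible data cannot be enlarged by a dilation of $\W$, on any domain. In the next statement we keep the pointwise condition
\begin{equation}\label{eq:pointwise}
 -F_0(-n)<\psi<F_0(n)\qquad\text{on }\del\Omega,
\end{equation}
which for \eqref{eq:mcf} means $0<\theta<\pi$.

\begin{introthm}\label{thm:C}
Let $m\geq2$, let the flow be variational, and let $\eps>0$. On every $\Omega$ there is a smooth $\psi$ that satisfies \eqref{eq:pointwise} and $D\Psi\in(1+\eps)\W$, and for which \eqref{eq:flow} has no translator. For \eqref{eq:mcf} one can also require $|D\Theta|<1+\eps$.
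\end{introthm}

Together, Theorems \ref{thm:A} and \ref{thm:B} give the classification, with two static counterparts.

\begin{cor*}
Fix a variational flow. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
 \item\label{it:ell} Either $m=2$ or $\Omega$ is an ellipsoid.
 \item\label{it:conv} For every admissible $\psi$, all solutions of \eqref{eq:flow} are global and converge to a translator.
 \item\label{it:stat} For every admissible $\psi$ with zero mean there is $\phi\in C^\infty(\overline\Omega)$ with $\div D\Lag(D\phi)=0$ in $\Omega$ and $D\Lag(D\phi)\cdot n=\psi$ on $\del\Omega$.
 \item\label{it:trace} For every admissible $\psi$ with zero mean and every Lipschitz function $f$,
 \[
  \int_{\del\Omega}\psi f\leq\int_\Omega F_0(Df).
 \]
\end{enumerate}
\end{cor*}

These statements concern the admissible class as a whole. Particular data, such as the nearly vertical angles of \cite{GMWW}, give convergence on other domains too.

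\subsection*{Strategy}

The gradient estimate grows out of an idea of Maniscalco \cite{Man} for the Lorentzian capillary problem on a ball. Instead of the full tilt, he estimates a \emph{rotational tilt} built from the derivatives $z_{ij}=x_iu_j-x_ju_i$. Rotations are tangent to the boundary, so the capillary condition can be differentiated along them, and the oblique derivative of $\sum z_{ij}^2$ contains no second derivatives of $u$. The capillary condition then turns a bound for $\sum z_{ij}^2$ into a bound for the whole gradient on the boundary.

In \cite{Man} the estimate is closed by a Moser iteration. It relies on the constraint $|Du|<1$ and on the rotational invariance of the equation, and we have neither. After mapping the ellipsoid to the unit ball, we complete the rotational tilt by a term that vanishes on the boundary:
\begin{equation}\label{eq:v}
 v^2\doteq1+\sum_{i<j}z_{ij}^2+(1-|x|^2)|Du|^2=1+|Du|^2-(x\cdot Du)^2 .
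\end{equation}
The first expression explains the good behaviour of $v$ on the boundary, where admissibility gives its oblique derivative a strict sign. The second involves only translations and dilations, which are symmetries of every equation in our class. We show that $v$ is almost a subsolution, with a gain that controls the curvature of the graph (Lemma \ref{lem:interior}). The estimate then follows from the maximum principle with an exponential weight, a device familiar from \cite{Korevaar,MWW,GMWW}.

For Theorem \ref{thm:B} we start from the datum of a vertical hyperplane, which lies on the boundary of the admissible class. We push it into that class in such a way that the flux through a cap of $\del\Omega$ exceeds what the base of the cap can carry. This is the classical obstruction of Concus and Finn \cite{CF}. It turns out that such a perturbation exists unless the parallel sections of $\Omega$ have proportional surface area measures. Minkowski's uniqueness theorem then leads to ellipsoids.

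\section{Preliminaries}\label{sec:prelim}

Repeated indices are summed from $1$ to $m$. We identify $\xi\in\R^m$ with $(\xi,0)\in\R^{m+1}$, and we extend $m\times m$ matrices by zeros. For matrices we write $X:Y=\tr(X^tY)$, $|X|^2=X:X$ and $X[\xi,\zeta]=\xi\cdot X\zeta$. In Sections \ref{sec:prelim} and \ref{sec:grad}, the letters $c,C$ denote positive constants that depend only on $\Omega,A,F,\psi$.

\subsection{The boundary condition}
The function $F$ is strictly convex along every line that misses the origin. With Euler's identity $DF(P)\cdot P=F(P)$, this gives
\begin{equation}\label{eq:support}
 DF(P)\cdot Q\leq F(Q),\qquad\text{with equality only if }Q\in[0,\infty)P .
\end{equation}
In particular $D\Lag(p)\in\W$ for every $p$. Conversely, if $\zeta\in\W$ then $\Lag(p)-\zeta\cdot p$ is coercive, so $\zeta$ is a value of $D\Lag$.

By compactness, $\psi$ is admissible if and only if there is $\gamma>0$ with
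\begin{equation}\label{eq:gamma}
 D\Psi(\xi)\cdot p\leq(1-\gamma)F_0(p)\qquad\text{for all }\xi\neq0,\ p\in\R^m .
\end{equation}
Taking $\xi=n$ and $p=\pm n$, we see that admissible data satisfy \eqref{eq:pointwise}. The function $s\mapsto D\Lag(sn)\cdot n$ has positive derivative and range $(-F_0(-n),F_0(n))$. Hence, under \eqref{eq:pointwise}, initial data exist: take a function that vanishes on $\del\Omega$ and has the appropriate normal derivative.

\begin{lem}\label{lem:affine}
Let $T\in GL(m)$. If $u$ solves \eqref{eq:flow} in $\Omega$ with admissible datum, then $\tilde u(y,t)=u(Ty,t)$ solves a problem of the same type in $T^{-1}\Omega$, with admissible datum.
\end{lem}

\begin{proof}
Let $\hat T=T\oplus1$ and
\[
 \tilde A(P)=\hat T^{-1}A(\hat T^{-t}P)\hat T^{-t},\qquad \tilde F(P)=F(\hat T^{-t}P),\qquad \tilde\Psi(\xi)=\Psi(T^{-t}\xi).
\]
Then $\tilde A$ and $\tilde F$ satisfy the structural assumptions, and $\tilde u_t=\tilde a^{ij}(D\tilde u)\tilde u_{ij}$. The boundary condition becomes $D\tilde\Lag(D\tilde u)\cdot T^tn=\tilde\Psi(T^tn)$, and $T^tn$ is a positive multiple of the new normal. Finally $\tilde\W=T^{-1}\W$ and $D\tilde\Psi(\xi)=T^{-1}D\Psi(T^{-t}\xi)$.
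\end{proof}

\subsection{The linearised problem}
We use the following standard facts on quasilinear parabolic equations with oblique boundary conditions. They combine short time existence, the H\"older gradient estimate and Schauder theory, for which see \cite{Lieberman}. The estimates are applied on time intervals of unit length, after subtracting a constant from $u$.

\begin{prop}\label{prop:standard}
For every initial datum, \eqref{eq:flow} has a unique solution on a maximal interval $[0,T)$, of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$ and smooth on $\overline\Omega\times(0,T)$. If $Du$ and $u_t$ are bounded on $\overline\Omega\times[0,T)$, then $T=\infty$ and each derivative of $u$ of positive order is bounded on $\overline\Omega\times[1,\infty)$.
\end{prop}

Along a solution define
\[
 \Par\doteq\del_t-a^{ij}\del_{ij}-b^k\del_k,\qquad b^k\doteq\frac{\del a^{ij}}{\del p_k}(Du)\,u_{ij},\qquad \beta\doteq w\,D^2\Lag(Du)\,n\quad\text{on }\del\Omega .
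\]
Differentiating \eqref{eq:flow} gives $\Par u_k=0$ and $\Par u_t=0$ in $\Omega$, and $\beta\cdot Du_t=0$ on $\del\Omega$. Since $\beta\cdot n>0$, the maximum principle yields
\begin{equation}\label{eq:K}
 |u_t|\leq K\doteq1+\max_{\overline\Omega}|u_t(\cdot,0)| .
\end{equation}
Set
\[
 N\doteq\frac{(Du,-1)}{w},\qquad \Pi\doteq I-N\otimes N,\qquad U\doteq\frac{D^2u}{w},\qquad \Lambda\doteq|U\Pi|,
\]
and write $A=A(N)$. Then
\begin{equation}\label{eq:structure}
 c\,\Pi\leq A\leq C\,\Pi,\qquad a^{ii}\geq c,\qquad |\Pi Du|\leq1,\qquad |A:U|=\frac{|u_t|}{w}\leq\frac Kw .
\end{equation}
The second inequality holds because $\Pi_{ii}\geq m-1$, and the third because $Du=wN+e_{m+1}$.

\begin{lem}\label{lem:drift}
For every $\xi\in\R^m$ we have $|b\cdot\xi|\leq C\Lambda|\Pi\xi|$.
\end{lem}

\begin{proof}
By homogeneity, $b\cdot\xi=\del_\xi A(N):U$ and $\del_NA(N)=0$, so that $|\del_\xi A(N)|\leq C|\Pi\xi|$. Differentiating $A(P)[P,P]=0$ and using $A(P)P=0$, we find $\del_\xi A(N)[N,N]=0$. It remains to note that
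\[
 U-U[N,N]\,N\otimes N=U\Pi+\Pi U(N\otimes N)
\]
has norm at most $2\Lambda$.
\end{proof}

\section{Gradient estimates}\label{sec:grad}

In this section $\psi$ is admissible and $u$ solves \eqref{eq:flow} on a compact time interval $[0,T]$. We prove the following.

\begin{thm}\label{thm:gradient}
If $\Omega$ is the unit ball $B$, or if $m=2$, then
\[
 \max_{\overline\Omega\times[0,T]}w\leq C\Big(K+\max_{\overline\Omega}w(\cdot,0)\Big).
\]
\end{thm}

The proof rests on two lemmas, which we state now and prove in Sections \ref{ss:boundary} and \ref{ss:interior}. The first holds on any uniformly convex domain. On $\del\Omega$ we write $q\doteq D^\top u=Du-(Du\cdot n)n$.

\begin{lem}\label{lem:boundary}
There is $c_0=c_0(F,\Psi)\in(0,1)$ such that, on $\del\Omega\times(0,T]$,
\begin{gather}
 \sqrt{1+|q|^2}\geq2c_0w,\qquad \beta\cdot n\geq c,\qquad |\beta|+|\beta\cdot Du|\leq C,\label{eq:nondeg}\\
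 D^2u[\beta,\Sh^{-1}q]\leq-cw^2+Cw.\label{eq:bdry}
\end{gather}
\end{lem}

\begin{lem}\label{lem:interior}
In $\Omega\times(0,T]$ we have $\Par(w^2)\leq-cw^2\Lambda^2$. If $\Omega=B$ and $v$ is given by \eqref{eq:v}, then
\[
 \Par(v^2)\leq-cw^2\Lambda^2+C(Kw+K^2)\qquad\text{wherever }v\geq c_0w .
\]
\end{lem}

\subsection{Proof of Theorem \ref{thm:gradient} on the ball}
Let $\delta\in(0,1)$, to be fixed below; the constants $c,C$ do not depend on it. Let $(x_0,t_0)$ be a maximum point on $\overline B\times[0,T]$ of
\[
 \Phi\doteq\log\max\{v,c_0w\}+\tfrac\delta2|x|^2 .
\]
Since $c_0w\leq\max\{v,c_0w\}\leq w$, it is enough to show that $w(x_0,t_0)\leq C_\delta K$ when $t_0>0$. Let $f$ be whichever of the two functions $v$ and $c_0w$ is larger at $(x_0,t_0)$. The smooth function $\Phi_f\doteq\log f+\frac\delta2|x|^2$ also has its maximum at $(x_0,t_0)$, and all the computations below are made at this point.

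\medskip
\textit{Step 1. The case $x_0\in\del B$.} On $\del B$ we have $v^2=1+|q|^2$, so $f=v$ by \eqref{eq:nondeg}. Also $\Sh$ is the identity and $Du-(x\cdot Du)x=q$. By Lemma \ref{lem:boundary},
\[
 \tfrac12\beta\cdot D(v^2)=D^2u[\beta,q]-(x\cdot Du)(\beta\cdot Du)\leq-cw^2+Cw .
\]
The vector $D\Phi_f$ is a non-negative multiple of $n$, and $c_0w\leq v\leq w$. Therefore
\begin{equation}\label{eq:case1}
 0\leq\beta\cdot D\Phi_f\leq-c+\frac Cw+C\delta .
\end{equation}

\textit{Step 2. The case $x_0\in B$.} Now $D\log f=-\delta x$ and $\Par\Phi_f\geq0$. We have
\[
 \Par\Phi_f=\frac{\Par(f^2)}{2f^2}+2a^{ij}(\log f)_i(\log f)_j-\delta a^{ii}-\delta\, b\cdot x .
\]
Lemma \ref{lem:interior} applies to either choice of $f$. Together with \eqref{eq:structure} and Lemma \ref{lem:drift}, it gives
\[
 0\leq-c\Lambda^2+C\Big(\frac Kw+\frac{K^2}{w^2}\Big)+C\delta^2-c\delta+C\delta\Lambda ,
\]
and by Young's inequality
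\begin{equation}\label{eq:case2}
 c\delta-C\delta^2\leq C\Big(\frac Kw+\frac{K^2}{w^2}\Big).
\end{equation}

Fix $\delta$ so small that $C\delta\leq c/2$ in both \eqref{eq:case1} and \eqref{eq:case2}. In either case we obtain $w(x_0,t_0)\leq C_\delta K$. \qed

\subsection{Proof of Theorem \ref{thm:gradient} in the plane}
Here we follow the scheme of \cite{AW}, but we work in a frame adapted to $Du$ rather than to the boundary. By the first part of Lemma \ref{lem:interior}, $w$ attains its maximum at $t=0$ or at a point of $\del\Omega\times(0,T]$. Consider such a boundary point. We may assume that $w$ is so large there that $|q|\geq c_0w$.

Let $\nu=Du/|Du|$ and let $\tau$ be a unit vector orthogonal to $\nu$. At the maximum point $D^2u\,\nu=\mu n$ for some $\mu\geq0$, so that $|u_{\tau\nu}|,|u_{\nu\nu}|\leq\mu$. Since $|\Pi\tau|=1$ and $|\Pi\nu|=1/w$, \eqref{eq:structure} gives
\[
 A[\tau,\tau]\geq c,\qquad|A[\tau,\nu]|\leq C/w,\qquad A[\nu,\nu]\leq C/w^2 .
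\]
The equation therefore yields $|u_{\tau\tau}|\leq C(K+\mu/w)$. By \eqref{eq:nondeg} we have $|\beta\cdot\nu|\leq C/w$, and hence $|D^2u[\beta,\tau]|\leq C(K+\mu/w)$. As $q\cdot\nu=|q|^2/|Du|\geq cw$, for $w$ large we obtain
\[
 D^2u[\beta,q]=(q\cdot\nu)\,\mu\,\beta\cdot n+(q\cdot\tau)\,D^2u[\beta,\tau]\geq cw\mu-C(Kw+\mu)\geq-CKw .
\]
In the plane $\Sh^{-1}q=q/\kappa$. Comparing with \eqref{eq:bdry}, we conclude that $w\leq CK$. \qed

\subsection{The boundary estimate}\label{ss:boundary}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
The boundary condition says that $(N,n)$ belongs to the compact set
\[
 Z\doteq\{(P,\xi)\in\Sp^m\times\Sp^{m-1}\mid DF(P)\cdot\xi=\Psi(\xi)\}.
\]
If $P=\pm\xi$, then $DF(P)\cdot\xi=\pm F_0(\pm\xi)$. By \eqref{eq:pointwise}, $Z$ contains no such pair, and so $|\Pi n|\geq2c_0$ for some $c_0>0$. This is the first inequality in \eqref{eq:nondeg}, because $w^2|\Pi n|^2=1+|q|^2$.

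By homogeneity, $\beta$ is the horizontal part of $D^2F(N)n$. Thus $|\beta|\leq C$ and
\[
 \beta\cdot n=D^2F(N)[n,n]\geq c|\Pi n|^2\geq c .
\]
Since $D^2F(N)N=0$, also $\beta\cdot Du=D^2F(N)[n,e_{m+1}]$ is bounded.

Now let $Y\doteq D\Lag(Du)-D\Psi(n)$. By the boundary condition and Euler's identity, $Y\cdot n=0$. Differentiating $D\Lag(Du)\cdot n=\Psi(n)$ along a tangent vector $X$ gives
\[
 D^2u[\beta,X]=-w\,Y\cdot\Sh X .
\]
We choose $X=\Sh^{-1}q$. (On the ball this is $\sum_{i<j}z_{ij}(x_i\del_j-x_j\del_i)$, the combination of rotations used in \cite{Man}.) Then $Y\cdot\Sh X=Y\cdot q=Y\cdot Du$. As $DF$ is bounded,
\[
 D\Lag(Du)\cdot Du=F(Du,-1)+DF(N)\cdot e_{m+1}\geq F_0(Du)-C .
\]
By \eqref{eq:gamma} we get $Y\cdot Du\geq\gamma F_0(Du)-C\geq cw-C$, which proves \eqref{eq:bdry}.
\end{proof}

\subsection{The interior estimate}\label{ss:interior}
The matrix $G\doteq I-x\otimes x$ is non-negative for $|x|\le1$, but it degenerates on $\del B$. The next lemma shows that the equation makes up for the missing direction.

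\begin{lem}\label{lem:algebra}
Let $x\in\overline B$ and $N\in\Sp^m$ satisfy $1-(x\cdot N)^2\geq c_0^2$, and let $\Pi=I-N\otimes N$. Then every symmetric $(m+1)\times(m+1)$ matrix $U$ satisfies
\[
 |U\Pi|^2\leq C\Big(|G^{1/2}U\Pi|^2+(A(N):U)^2\Big),\qquad C=C(A,c_0).
\]
\end{lem}

\begin{proof}
Neither side changes if a multiple of $N\otimes N$ is added to $U$. We may thus assume that $U[N,N]=0$, and by scaling that $|U\Pi|=1$. The triples $(x,N,U)$ subject to these conditions form a compact set, so it suffices to show that the right-hand side does not vanish on it.

Suppose that $G^{1/2}U\Pi=0$. Then $G$ is singular, so $|x|=1$ and $\ker G=\R x$. Hence $U\Pi=x\otimes y$ for some $y\neq0$. We also have $|\Pi x|^2=1-(x\cdot N)^2>0$. The symmetric matrix $\Pi U\Pi=\Pi x\otimes y$ therefore has rank one, and equals $\pm z\otimes z$ with $0\neq z\perp N$. It follows that
\[
 A(N):U=A(N):\Pi U\Pi=\pm A(N)[z,z]\neq0 .\qedhere
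\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interior}]
From $\Par u_k=0$ and \eqref{eq:structure},
\[
 \tfrac12\Par(w^2)=-a^{ij}u_{ki}u_{kj}=-w^2\tr(UAU)\leq-cw^2\Lambda^2 .
\]
Now let $\Omega=B$ and $s\doteq x\cdot Du$, so that $v^2=w^2-s^2$ and $Ds=Du+wUx$. We compute
\[
 \Par s=x_k\Par u_k-2a^{ij}u_{ij}-b\cdot Du=-2u_t-b\cdot Du .
\]
By \eqref{eq:K}, \eqref{eq:structure} and Lemma \ref{lem:drift}, $|\Par s|\leq C(K+\Lambda)$. Next,
\begin{align*}
 \tfrac12\Par(v^2)&=-w^2\tr(UAU)+A[Ds,Ds]-s\,\Par s\\
 &=-w^2\tr(GUAU)+2wA[Du,Ux]+A[Du,Du]-s\,\Par s .
\end{align*}
Since $G\geq0$ and $A\geq c\,\Pi$, we have $\tr(GUAU)\geq c|G^{1/2}U\Pi|^2$. Moreover $|A[Du,Ux]|\leq C\Lambda$, $A[Du,Du]\leq C$ and $|s|\leq w$. Thus
\[
 \tfrac12\Par(v^2)\leq-cw^2|G^{1/2}U\Pi|^2+Cw(K+\Lambda).
\]
Where $v\geq c_0w$ we have $1-(x\cdot N)^2=v^2/w^2\geq c_0^2$. There, Lemma \ref{lem:algebra} and \eqref{eq:structure} give
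\[
 |G^{1/2}U\Pi|^2\geq c\Lambda^2-K^2/w^2 .
\]
The claim follows by absorbing $Cw\Lambda$ with Young's inequality and using $K\geq1$.
\end{proof}

\section{Obstructions from parallel sections}\label{sec:obstruction}

For a unit vector $e\in\R^m$, let $(h_-,h_+)$ be the range of $x\cdot e$ on $\Omega$. For $h$ in this interval set
\[
 \Sigma_h\doteq\Omega\cap\{x\cdot e=h\},\qquad E_h\doteq\Omega\cap\{x\cdot e>h\},\qquad \Gamma_h\doteq\del\Omega\cap\{x\cdot e>h\}.
\]
We write $|\Sigma_h|$ for the $(m-1)$-dimensional measure. The divergence theorem gives
\begin{equation}\label{eq:normals}
 \int_{\del\Omega}n=0,\qquad\int_{\Gamma_h}n=|\Sigma_h|\,e .
\end{equation}
The first lemma is a parabolic form of the Concus--Finn obstruction \cite{CF}.

\begin{lem}\label{lem:obstruction}
Let the flow be variational, and assume that for some $e$ and $h$
\begin{equation}\label{eq:excess}
 \int_{\del\Omega}\psi=0,\qquad\int_{\Gamma_h}\psi>F_0(e)\,|\Sigma_h| .
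\end{equation}
Then every global solution satisfies $\osc_\Omega u(\cdot,t)\geq ct-C$ with $c>0$. In particular there is no translator.
\end{lem}

\begin{proof}
Let $H\doteq\div D\Lag(Du)$, so that $u_t=M(Du,-1)H$. Since $D\Lag(Du)\in\W$, at all times
\[
 \int_{E_h}H=\int_{\Gamma_h}\psi-\int_{\Sigma_h}D\Lag(Du)\cdot e\geq\int_{\Gamma_h}\psi-F_0(e)|\Sigma_h|\doteq\eps_0>0 .
\]
Hence the energy $\mathcal E\doteq\int_\Omega\Lag(Du)-\int_{\del\Omega}\psi u$ satisfies
\[
 \frac{d\mathcal E}{dt}=-\int_\Omega M(Du,-1)H^2\leq-\frac{\eps_0^2}{|E_h|}\min_{\Sp^m}M .
\]
On the other hand $\mathcal E\geq-\|\psi\|_{L^1(\del\Omega)}\osc_\Omega u$, because $\Lag>0$ and $\psi$ has zero mean. This proves the growth. A translator would be a global solution with constant oscillation.
\end{proof}

Let $\xi'$ denote the orthogonal projection of $\xi$ onto $e^\perp$. The shape of $\Omega$ enters only through the next lemma.

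\begin{lem}\label{lem:sections}
Assume that $m\geq3$ and that $\Omega$ is not an ellipsoid. Then there are $e$, $h$ and a Lipschitz, positively $1$-homogeneous function $\eta$ on $e^\perp$ such that
\[
 \int_{\del\Omega}\eta(n')=0,\qquad\int_{\Gamma_h}\eta(n')>0 .
\]
\end{lem}

\begin{proof}
Suppose not, and fix $e$. Let $\sigma_h$ be the surface area measure of the $(m-1)$-dimensional convex body $\overline{\Sigma_h}$. It is a measure on the unit sphere of $e^\perp$, and it depends weakly continuously on $h\in(h_-,h_+)$. The tangential gradient of $x\cdot e$ on $\del\Omega$ has length $|n'|$, and $n'/|n'|$ is the exterior normal of $\Sigma_h$ in its hyperplane. The coarea formula thus gives
\[
 \int_{\Gamma_h}\eta(n')=\int_h^{h_+}\sigma_r(\eta)\,dr,\qquad
 \int_{\del\Omega}\eta(n')=\bar\sigma(\eta),\qquad\text{where }\bar\sigma\doteq\int_{h_-}^{h_+}\sigma_r\,dr .
\]
If $\bar\sigma(\eta)=0$, our assumption applied to $\pm\eta$ shows that the first integral vanishes for all $h$. Differentiating, $\sigma_h(\eta)=0$ for all $h$. Therefore each $\sigma_h$ is a positive multiple of $\bar\sigma$.

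A dilation by $\rho$ multiplies $\sigma_h$ by $\rho^{m-2}$, and $m-2>0$. By Minkowski's uniqueness theorem \cite[Theorem 8.1.1]{Schneider}, two full-dimensional convex bodies with the same surface area measure are translates of each other. Hence all the sections $\Sigma_h$ are homothetic.

Let $x_+\in\del\Omega$ be the point with $n(x_+)=e$. By Taylor's formula, as $h\uparrow h_+$ the sets $(h_+-h)^{-1/2}(\overline{\Sigma_h}-x_+)$ converge in the Hausdorff distance to the ellipsoid
\[
 \{y\in e^\perp\mid\Sh(x_+)[y,y]\leq2\}.
\]
A limit of homothetic copies of a convex body, if it has the same dimension, is again a homothetic copy. So every $\Sigma_h$ is an ellipsoid. As $e$ was arbitrary, Lemma \ref{lem:brunn} shows that $\Omega$ is an ellipsoid, a contradiction.
\end{proof}

Given $e$, let $\zeta_e\doteq DF_0(e)$. By \eqref{eq:support},
\begin{equation}\label{eq:zeta}
 \zeta_e\cdot p\leq F_0(p)\quad\text{for }p\in\Sp^{m-1},\qquad\text{with equality exactly at }p=e .
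\end{equation}
Thus $\zeta_e\in\del\W$. By \eqref{eq:normals}, the datum $\zeta_e\cdot n$ has zero mean and gives equality in the second condition of \eqref{eq:excess}, for every $h$. We now perturb it.

\begin{prop}\label{prop:datum}
If $m\geq3$ and $\Omega$ is not an ellipsoid, some admissible $\psi$ satisfies \eqref{eq:excess}.
\end{prop}

\begin{proof}
\textit{Step 1. A Lipschitz datum.} Take $e,h,\eta$ from Lemma \ref{lem:sections}, and fix $\rho>0$ with $\rho|\Sigma_h|<\int_{\Gamma_h}\eta(n')$. For $\eps>0$ define
\[
 \Psi_0(\xi)\doteq\zeta_e\cdot\xi+\eps\big(\eta(\xi')-\rho\,e\cdot\xi\big).
\]
By \eqref{eq:normals}, $\Psi_0(n)$ satisfies \eqref{eq:excess}. If $L$ is the Lipschitz constant of $\eta$, then
\[
 \Psi_0(\xi+p)-\Psi_0(\xi)\leq\zeta_e\cdot p+\eps\big(L|p'|-\rho\,e\cdot p\big).
\]
For $p\in\Sp^{m-1}$ in a fixed neighbourhood of $e$, the last bracket is negative. Outside this neighbourhood, $F_0(p)-\zeta_e\cdot p$ has a positive lower bound by \eqref{eq:zeta}. We can therefore fix $\eps$ so small that, for some $\gamma>0$,
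\begin{equation}\label{eq:lipadm}
 \Psi_0(\xi+p)-\Psi_0(\xi)\leq(1-\gamma)F_0(p)\qquad\text{for all }\xi,p\in\R^m .
\end{equation}

\textit{Step 2. Smoothing.} As in \cite[Appendix A]{Man}, we average over rotations. Let $\varphi$ be a smooth probability density on $SO(m)$, supported near the identity, and set
\[
 \Psi_1(\xi)\doteq\int_{SO(m)}\Psi_0(Q\xi)\,\varphi(Q)\,dQ,\qquad\Psi(\xi)\doteq\Psi_1(\xi)-\bar c\,|\xi|,
\]
where $\bar c$ is the mean of $\Psi_1(n)$ on $\del\Omega$. The function $\Psi$ is positively $1$-homogeneous and smooth away from the origin, and $\psi=\Psi(n)$ has zero mean. As the support of $\varphi$ shrinks, $\bar c\to0$ and $\Psi\to\Psi_0$ uniformly on $\Sp^{m-1}$. So, if the support is small enough, $\psi$ satisfies \eqref{eq:excess} and, by \eqref{eq:lipadm},
\[
 \Psi(\xi+p)-\Psi(\xi)\leq(1-\gamma)\int_{SO(m)}F_0(Qp)\,\varphi(Q)\,dQ+|\bar c||p|\leq\Big(1-\frac\gamma2\Big)F_0(p).
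\]
Letting $p\to0$ along rays gives \eqref{eq:gamma} with $\gamma/2$ in place of $\gamma$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm:A}}
\textit{Step 1. Global bounds.} If $\Omega$ is an ellipsoid, a translation and Lemma \ref{lem:affine} reduce the problem to the unit ball. This leaves $u_t$ unchanged and alters $w$ by a bounded factor. Theorem \ref{thm:gradient} then gives \eqref{eq:main} on the maximal interval of existence. By \eqref{eq:K} and Proposition \ref{prop:standard}, the solution is global and all its derivatives of positive order are bounded for $t\geq1$. From here on the argument is the classical one of \cite{AW}, in a quantitative form.

\medskip
\textit{Step 2. Decay of $\osc u_t$.} Recall that $\Par u_t=0$ and $\beta\cdot Du_t=0$. Hence $\max u_t(\cdot,t)$ is non-increasing and $\min u_t(\cdot,t)$ is non-decreasing. Let $\omega(t)$ be their difference. We claim that there is $\vartheta<1$ with $\omega(t+1)\leq\vartheta\,\omega(t)$ for all $t\geq1$.

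Otherwise there are $t_j\geq1$ with $\omega(t_j)>0$ and $\omega(t_j+1)/\omega(t_j)\to1$. The functions
\[
 z_j(x,t)\doteq\frac{u_t(x,t_j+t)-\min u_t(\cdot,t_j)}{\omega(t_j)},\qquad t\in[0,1],
\]
take values in $[0,1]$. They solve uniformly parabolic, uniformly oblique, homogeneous linear problems without zero order terms, whose coefficients are bounded in every $C^k$. By the Schauder estimates, a subsequence converges smoothly on $\overline\Omega\times[\frac12,1]$ to a solution $z$ of a problem of the same type. This limit satisfies $0\leq z\leq1$ and takes both values $0$ and $1$ at time $1$. That contradicts the strong maximum principle and Hopf's lemma.

\medskip
\textit{Step 3. Convergence and uniqueness.} By Step 2 there are $\lambda\in\R$ and $\alpha>0$ with $|u_t-\lambda|\leq Ce^{-\alpha t}$. Thus $u-\lambda t$ converges uniformly, at an exponential rate, to a function $\phi$. By Step 1 and interpolation the same holds in every $C^k(\overline\Omega)$. Passing to the limit in \eqref{eq:flow}, we see that $\phi+\lambda t$ is a translator. Since initial data exist, so do translators.

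The difference of two translators solves a homogeneous linear oblique problem without zero order terms. It is therefore bounded, so the two speeds agree. It is then independent of time, and hence constant by the strong maximum principle and Hopf's lemma. \qed

\subsection{Proof of Theorem \ref{thm:B}}
Apply Lemma \ref{lem:obstruction} to the datum of Proposition \ref{prop:datum}. \qed

\subsection{Proof of Theorem \ref{thm:C}}
Fix any $e$ and $h$. Since the Gauss map is a diffeomorphism, there is a smooth, positively $1$-homogeneous function $\chi$ on $\R^m\setminus\{0\}$, vanishing near $\pm e$, with
\[
 \int_{\del\Omega}\chi(n)=0,\qquad\int_{\Gamma_h}\chi(n)>|\Sigma_h| .
\]
For $\delta>0$ let $\Psi(\xi)\doteq\zeta_e\cdot\xi+\delta\big(\chi(\xi)-e\cdot\xi\big)$. By \eqref{eq:normals}, $\psi=\Psi(n)$ satisfies \eqref{eq:excess}, so there is no translator.

As $\zeta_e$ lies in the open set $(1+\eps)\W$, so does $D\Psi$ when $\delta$ is small. By \eqref{eq:zeta}, the datum $\zeta_e\cdot n$ satisfies \eqref{eq:pointwise} except for equality in the upper bound at $n=e$ and in the lower bound at $n=-e$. The perturbation is negative near $e$ and positive near $-e$. Hence \eqref{eq:pointwise} holds for small $\delta$.

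For \eqref{eq:mcf} we have $\zeta_e=e$, and Example \ref{ex:iso} gives
\[
 \sin^2\Theta\,\big(|D\Theta|^2-1\big)=|D\Psi|^2-1 .
\]
Near $\pm e$ the right-hand side is $(1-\delta)^2-1<0$. Elsewhere it is $O(\delta)$, while $\sin\Theta$ is bounded below. So $|D\Theta|\leq1+O(\delta)$. \qed

\subsection{Proof of the Corollary}
Theorem \ref{thm:A} shows that \ref{it:ell} implies \ref{it:conv}. A translator of a variational flow satisfies
\[
 \lambda\int_\Omega\frac{1}{M(D\phi,-1)}=\int_{\del\Omega}\psi ,
\]
so \ref{it:conv} implies \ref{it:stat}. If $\phi$ is as in \ref{it:stat}, then $\int_{\del\Omega}\psi f=\int_\Omega D\Lag(D\phi)\cdot Df\leq\int_\Omega F_0(Df)$, which is \ref{it:trace}.

Finally, suppose that \ref{it:ell} fails, and take $\psi,e,h$ from Proposition \ref{prop:datum}. Let $f_j=\min\{1,j(x\cdot e-h)_+\}$. Then $\int_{\del\Omega}\psi f_j\to\int_{\Gamma_h}\psi$ and $\int_\Omega F_0(Df_j)\to F_0(e)|\Sigma_h|$. By \eqref{eq:excess}, \ref{it:trace} fails. \qed

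\appendix
\section{Convex domains with elliptic sections}

The following characterisation is classical, and holds for general convex bodies (see \cite[\S16]{Busemann}). In the smooth case the proof is short, and we include it.

\begin{lem}\label{lem:brunn}
Let $m\geq3$. If every non-empty hyperplane section of $\Omega$ is an ellipsoid, then $\Omega$ is an ellipsoid.
\end{lem}

\begin{proof}
Every $2$-plane that meets $\Omega$ lies in a hyperplane, so it cuts $\Omega$ in an ellipse. Choose coordinates in which $0\in\del\Omega$ and $\Omega\subset\{x_m>0\}$. For $y\in\R^{m-1}$, the ray through $(y,1)$ leaves $\Omega$ transversally at a single point $(y,1)/g(y)$. The function $g$ is smooth and positive.

Let $\ell\subset\R^{m-1}$ be an affine line. The vectors $(y,1)$ with $y\in\ell$ span a $2$-plane. It cuts $\del\Omega$ in an ellipse that passes through the origin and is tangent there to $\{x_m=0\}$. This ellipse has equation $x_m=Q_\ell(x)$ for a quadratic form $Q_\ell$ on the plane, and so $g(y)=Q_\ell(y,1)$ on $\ell$. Thus $g$ is a polynomial of degree at most two on every line. It follows that $D^3g\equiv0$, that is, $g(y)=Q(y,1)$ for a quadratic form $Q$ on $\R^m$.

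Since $\Omega$ is bounded, $g(y)\geq c\sqrt{1+|y|^2}$. Hence the quadratic part of $g$ is positive definite and $\min g>0$, which means that $Q$ is positive definite. We conclude that $\Omega=\{x\mid Q(x)<x_m\}$ is an ellipsoid.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} S. J. Altschuler, L. F. Wu, \emph{Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle}, Calc. Var. Partial Differential Equations 2 (1994), 101--111.

\bibitem{Busemann} H. Busemann, \emph{The Geometry of Geodesics}, Academic Press, New York, 1955.

\bibitem{CS} M. Calle, L. Shahriyari, \emph{Translating graphs by mean curvature flow in $\mathcal M^n\times\R$}, arXiv:1109.5659.

\bibitem{CHHL} J.-B. Casteras, E. Heinonen, I. Holopainen, J. H. de Lira, \emph{Non-parametric mean curvature flow with prescribed contact angle in Riemannian products}, arXiv:2007.03928.

\bibitem{CF} P. Concus, R. Finn, \emph{On capillary free surfaces in the absence of gravity}, Acta Math. 132 (1974), 177--198.

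\bibitem{CY1} C. Cui, N. K. Yip, \emph{Two dimensional anisotropic mean curvature flow with contact angle condition}, arXiv:2510.22136.

\bibitem{CY2} C. Cui, N. K. Yip, \emph{Anisotropic mean curvature flow with contact angle and Neumann boundary conditions in arbitrary dimensions}, arXiv:2510.22146.

\bibitem{GLX} Z. Gao, B. Lou, J. Xu, \emph{Uniform gradient bounds and convergence of mean curvature flows in a cylinder}, arXiv:2210.16475.

\bibitem{GMWW} Z. Gao, X. Ma, P. Wang, L. Weng, \emph{Nonparametric mean curvature flow with nearly vertical contact angle condition}, J. Math. Study 54 (2021), 28--55.

\bibitem{Guan} B. Guan, \emph{Mean curvature motion of non-parametric hypersurfaces with contact angle condition}, in: Elliptic and Parabolic Methods in Geometry, A K Peters, Wellesley, 1996, 47--56.

\bibitem{Huisken} G. Huisken, \emph{Non-parametric mean curvature evolution with boundary conditions}, J. Differential Equations 77 (1989), 369--378.

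\bibitem{Korevaar} N. J. Korevaar, \emph{Maximum principle gradient estimates for the capillary problem}, Comm. Partial Differential Equations 13 (1988), 1--31.

\bibitem{Lieberman} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, River Edge, 1996.

\bibitem{MWW} X.-N. Ma, P.-H. Wang, W. Wei, \emph{Constant mean curvature surfaces and mean curvature flow with non-zero Neumann boundary conditions on strictly convex domains}, J. Funct. Anal. 274 (2018), 252--277.

\bibitem{Man} L. Maniscalco, \emph{Spacelike graphs with prescribed mean curvature and capillary boundary datum}, arXiv:2611.37745.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded edition, Cambridge University Press, Cambridge, 2014.

\bibitem{Zhou} H. Zhou, \emph{Nonparametric mean curvature type flows of graphs with contact angle conditions}, Int. Math. Res. Not. IMRN 2018, no. 19, 6026--6069.

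\end{thebibliography}

\end{document}
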